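\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\subsection*{A Theory for the Memory Dip in Dilute Interacting Nanoparticle Systems without a Mean Field}

\bigskip

Independent two-state nanoparticles keep no record of a halt made during cooling in zero field [1], but interacting assemblies show a dip in the magnetization on reheating. Microscopic calculations of the dip have relied on a mean field or on simulation. Here it is obtained from the many-particle master equation, with the true dipolar couplings, to first order in the concentration. The error bound grows neither with the duration of the experiment nor, if the flip rates saturate, with the size of the sample. In small fields the leading term is strictly negative for every size distribution, so there is no threshold concentration. For high barriers its rounded shape and its amplitude are found in closed form. For grains in a blocked matrix the dip is also found at any strength of the matrix field, and relative to the magnetization it does not disappear when that field is strong.

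\bigskip

Concentrated assemblies of nanoparticles age [2] and enter a spin glass phase [3]. Like atomic spin glasses [4], they remember a halt in zero-field cooling, and this effect is used as a signature of collective behaviour [1,5]. Walton [6] explained it by a self-consistent local field acting on grains that block abruptly. His theory gives a cusp where the measured dip is rounded, and it contains an undetermined coupling constant. When that constant is small the local field vanishes, and so does the dip. He also concluded that the dip disappears when the local field is large. Bandyopadhyay and Dattagupta [7] treated a random mean field numerically, and dips have been found in Monte Carlo simulations [8,9]. Controlled expansions exist for the equilibrium magnetization [10] and for the relaxation time [11], and pairs have been used to model the response of dilute dipolar magnets [12]. I know of no controlled calculation of the dip for a dipolar assembly. The obstacles are that an experiment lasts some $10^{12}$ attempt times, that the relaxation times span many decades, and that the dipolar sum does not converge absolutely.

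\bigskip

The mechanism is as follows. A grain with a larger, blocked neighbour has two orientations of unequal energy. During cooling its polarization along the neighbour's field lags behind the equilibrium value, and a halt lets it catch up. This produces no net moment, because the neighbour is equally likely to point either way. On heating in a field, however, the more strongly polarized grain responds less, until it has relaxed and the record is erased. Parts of this picture are known. Sasaki et al.\ [1] remarked that states of unequal energy should give some dependence on the waiting time, Zhang and Liu [8] attributed their simulated dip to the extra relaxation of coupled grains, and memory in asymmetric two-level systems was studied in [13]. It will be shown that pairs give the whole of the leading term.

\bigskip

Consider a spherical sample $\Omega$ of radius $R$. Grain $i$ has volume $V_i$, moment $\mu_i=M_sV_i$ and easy axis $\mathbf e_i$, along which the moment has the sign $s_i=\pm1$. The axes are isotropic, and the volumes have a continuous distribution $N(V)$ on $0<V_-\le V\le V_+$. The grains form a Poisson process of density $n$, conditioned so that no two are closer than their contact distance $d_{ij}$, which is bounded. The smallest contact distance is the unit of length, so $n$ is proportional to the volume fraction. The density of $k$ non-overlapping grains is $n^k$ times the probability that their places are free. It is therefore at most $n^k$, and for a pair it is $n^2(1-O(n))$.

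Gaussian units are used, with energies in temperature units and $\beta=1/T$. The couplings are
\[
J_{ij}=\frac{\mu_i\mu_jA_{ij}}{r_{ij}^3},\qquad A_{ij}=3(\mathbf e_i\cdot\hat{\mathbf r}_{ij})(\mathbf e_j\cdot\hat{\mathbf r}_{ij})-\mathbf e_i\cdot\mathbf e_j ,
\]
and grain $i$ flips at the rate
\begin{equation}
W_i=w_i\,g\big(\beta s_i(b_i+H_i)\big),\qquad w_i=\omega e^{-\beta KV_i},\qquad H_i=\sum_{j\ne i}J_{ij}s_j .
\end{equation}
Here $\omega$ is the attempt frequency, $K$ is the anisotropy constant, and $b_i=h\mu_i\,\mathbf e_i\cdot\hat{\mathbf h}$ is the energy in the applied field. With $g(x)=e^{-x}$ these are the Arrhenius rates of [6], with the instantaneous dipolar field in place of the mean field. A real rate cannot keep growing after the barrier has gone, so \emph{saturating} rates will also be considered. For these, $g$ is positive, is bounded together with its first two derivatives, and equals $e^{-x}$ for all arguments that an isolated pair can reach.

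The grains start with independent random signs. The field is zero for $t<0$, and at all times $T\ge T_->0$ and $|h|\le h_+$. Two experiments are compared, which have arbitrary temperature histories for $t<0$ and are identical for $t>0$. The difference between them is denoted by $\Delta$. A start from equilibrium is included as the limit of a long initial hold.

Angular brackets denote the average over the dynamics, and $m_i=\langle s_i\rangle$. The symbol $[Y]$ denotes $\sum_iY_i/(n|\Omega|)$ averaged over positions, volumes and axes. The moment per grain is then $M=[\mu\,(\mathbf e\cdot\hat{\mathbf h})\,m]$. Let $m_i^{ij}$ be the value of $m_i$ when only grains $i$ and $j$ are present, and define
\begin{equation}
B(t)=\iint dV_1dV_2\,N(V_1)N(V_2)\;\overline{\mu_1(\mathbf e_1\cdot\hat{\mathbf h})\int_{r>d_{12}}d^3r\;\Delta m_1^{12}(t)}\,,
\end{equation}
where the bar averages over the axes. The main result is that, for $n\le\frac12$, $R\ge2$ and all $t>0$, Arrhenius rates give
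\begin{equation}
|\Delta M-nB|\le C\left(n^2\ln^2R+n/R\right),
\end{equation}
and saturating rates give
\begin{equation}
|\Delta M-nB|\le C\left(\Lambda^3n^{3/2}|\ln n|^{1/2}+n/R\right),\qquad \Lambda=1+\frac{K(V_+-V_-)}{T_-}.
\end{equation}
Here and below, $C$ and $c$ are positive constants. In (3) and (4) they depend only on $V_\pm$, $M_s$, the contact distances, $T_-$, $h_+$ and $g$. They do not depend on $n$, $R$, $K$, $\omega$, the cooling rate or the waiting time. In particular, (4) holds in the thermodynamic limit.

\bigskip

The derivation begins with a single grain. For $t'<t$ let
\[
k_i(t',t)=w_i(t')\exp\Big(-c\int_{t'}^tw_i\Big),\qquad\text{so that}\qquad\int k_i\,dt'\le C .
\]
The volumes can be divided into at most $\Lambda$ intervals, in each of which $w$ varies by a factor of at most $e$ at any temperature. Within an interval, $k_i$ is at most $e$ times the kernel of the largest volume. Adding these kernels gives a single function $k^*$, the same for all grains, with
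\begin{equation}
k_i\le k^*,\qquad \int k^*dt'\le C\Lambda .
\end{equation}

The master equation gives $\dot m_i=-2\langle s_iW_i\rangle$, and $m_i(0)=0$ by symmetry. Let $m_i^0$ be the solution without interactions. Subtracting its equation and integrating,
\begin{equation}
m_i(t)-m_i^0(t)=\int_0^t\kappa_i(t',t)\,\langle G_i(s_i,H_i)\rangle_{t'}\,dt',
\end{equation}
where
\begin{gather*}
G_i(s,H)=-2s\big\{g(\beta s(b_i+H))-g(\beta sb_i)\big\},\\
\kappa_i=w_i(t')\exp\Big(-\int_{t'}^tw_i\{g(\beta b_i)+g(-\beta b_i)\}\Big)\le k_i .
\end{gather*}
The quantities $m_i^0$, $\kappa_i$ and $G_i$ are the same in the two experiments. Equation (6) also holds for an isolated pair, with $H_i=J_{ij}s_j$, and shows that $|m_i^{ij}-m_i^0|\le C|J_{ij}|$.

In zero field an isolated pair has the distribution $(1+\psi s_1s_2)/4$, where
\begin{equation}
\dot\psi=(\Gamma_1+\Gamma_2)(\theta-\psi),\qquad \theta=\tanh\beta J,\qquad\Gamma_k=2w_k\cosh\beta J,
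\end{equation}
and $J=J_{12}$. Hence $|\psi|\le|J|/T_-$. The distributions of the pair in the two experiments thus differ by $O(J)$ at $t=0$, and their common evolution afterwards cannot increase the total difference. Since $G_i=O(J)$, equation (6) gives $|\Delta m_i^{ij}|\le CJ_{ij}^2$. This decays as $r^{-6}$, so (2) converges. For a given separation $\mathbf r$, the partner lies outside the sample for a fraction $O(r/R)$ of the positions. It follows that
\begin{equation}
\Big[\mu_i(\mathbf e_i\cdot\hat{\mathbf h})\sum_j\Delta m_i^{ij}\Big]=nB+O(n^2+n/R).
\end{equation}

\bigskip

It is next necessary to know how much a pair is disturbed by the other grains. Label the pair so that $V_1\le V_2$; then $w_1\ge w_2$ at all times. Let $|f(s_1,s_2)|\le1$, and let $u(t',s)$ be the mean of $f$ at time $t$ for the isolated pair, given its state $s$ at $t'$. Writing $s^k$ for $s$ with grain $k$ reversed,
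\begin{equation}
-\partial_{t'}u=\sum_{k=1,2}W_k^{12}(s)\{u(s^k)-u(s)\},\qquad cw_k\le W_k^{12}\le Cw_k .
\end{equation}

The motion of grain $k$ can be generated by updates at Poisson times of rate $2Cw_k$, each of which leaves $s_k=+1$ with probability at least $c/2C$, whatever the state. Take an interval with $\int w_2=1$. With a probability bounded below, both grains are updated in it and the last update of each gives $+1$. The spread $\max_s u-\min_s u$ therefore shrinks by a fixed factor over each such interval, and is at most $C\exp(-c\int_{t'}^tw_2)$. Consequently $w_2|u(s^2)-u(s)|\le Ck_2$.

For the faster grain, (9) shows that $D=u(+,s_2)-u(-,s_2)$ obeys
\[
-\partial_{t'}D=-\{W_1^{12}(+,s_2)+W_1^{12}(-,s_2)\}D+O(k_2).
\]
Thus $w_1|D|\le C(k_1+k_1\circ k_2)$, where $(k_1\circ k_2)(t',t)=\int_{t'}^tk_1(t',t'')k_2(t'',t)\,dt''$.

Now average $u(t',s(t'))$ over the dynamics of the whole sample. At the initial time this average is the isolated-pair value $\langle f\rangle_t^{12}$, and at time $t$ it is $\langle f\rangle_t$. Its time derivative is $\sum_k\langle(W_k-W_k^{12})\{u(s^k)-u(s)\}\rangle$. Provided that $g'$ is bounded on the arguments that occur, integration gives
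\begin{equation}
|\langle f\rangle_t-\langle f\rangle^{12}_t|\le C\int Q(t',t)\,\big\langle|H_1-Js_2|+|H_2-Js_1|\big\rangle_{t'}\,dt',
\end{equation}
with $Q=k_1+k_2+k_1\circ k_2$. The integral of $Q$ is at most $C$, however long the experiment. By (5), $Q$ is also bounded by a kernel common to all pairs, whose integral is at most $C\Lambda^2$.

\bigskip

Equation (3) now follows quickly. If $G(0)=0$ and $|G''|\le C$, then $|G(y+y')-G(y)-G(y')|\le C|yy'|$, and by induction
\begin{equation}
\Big|G\Big(\sum_jy_j\Big)-\sum_jG(y_j)\Big|\le C\sum_{j\ne k}|y_jy_k| .
\end{equation}
Apply this in (6) with $y_j=J_{ij}s_j$. Then use (10) to replace each $\langle G_i(s_i,J_{ij}s_j)\rangle$ by its isolated-pair value. The result is
\begin{equation}
\Big|m_i-m_i^0-\sum_j(m_i^{ij}-m_i^0)\Big|\le C\sum_{j\ne i}|J_{ij}|\sum_{k\ne i,j}\big(|J_{ik}|+|J_{jk}|\big).
\end{equation}

The growth of $e^{-x}$ does no harm here. If the inner sum in (12) is at most 1, the arguments of $g$ in (10) are bounded. If it exceeds 1, the required bound on $|\langle f\rangle-\langle f\rangle^{ij}|$ is trivial. Similarly, let $S=\sum_{j\ne k}|J_{ij}J_{ik}|$, so that $\sum_j|J_{ij}|\le\max|J|+\sqrt S$. If $S\le1$, the arguments in (11) are bounded. If $S>1$, the left side of (12) is at most $2+C\sum_j|J_{ij}|\le CS$.

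The right side of (12) averages to $O(n^2\ln^2R)$. Together with (8), this proves (3).

\bigskip

The logarithm in (3) comes from adding the fields of distant grains without regard to sign. It can be removed by a smearing device that goes back to Onsager [14]. Spread each moment uniformly over a ball of radius $\ell=n^{-1/3}$, giving a magnetization $\mathbf M_i(\mathbf r)$. The field of a magnetization $\mathbf M$ is $-4\pi\Pi\mathbf M$, where $\Pi$ is the orthogonal projection onto gradient fields. For $i\ne j$ define the far and near couplings
\[
J^f_{ij}=-4\pi\int\mathbf M_i\cdot\Pi\mathbf M_j\,d^3r,\qquad J^n_{ij}=J_{ij}-J^f_{ij},
\]
and split $H_i=H_i^n+H_i^f$ accordingly. Disjoint uniformly magnetized balls interact as point dipoles, so $J^n_{ij}=0$ for $r_{ij}\ge2\ell$. Since $\int|\mathbf M_i|^2\le Cn$, one has $|J_{ij}^f|\le C\min(n,r_{ij}^{-3})$ and $|J^n_{ij}|\le Cr_{ij}^{-3}$.

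Let $\nu_i\ge1$ be the number of grains within $2\ell$ of grain $i$, including itself. For any numbers $Y_i$, only overlapping balls contribute to $\int|\sum_iY_i\mathbf M_i|^2$, which is therefore at most $Cn\sum_i\nu_iY_i^2$. A projection has norm one, and the diagonal terms are $O(n)$; so
\begin{equation}
\Big|\sum_{i\ne j}Y_iJ^f_{ij}Z_j\Big|\le Cn\Big(\sum_i\nu_iY_i^2\Big)^{1/2}\Big(\sum_i\nu_iZ_i^2\Big)^{1/2}.
\end{equation}
The choice $Y_i=H_i^f/\nu_i$, $Z_j=s_j$ gives $\sum_i(H_i^f)^2/\nu_i\le Cn^2\sum_i\nu_i$. This holds for every arrangement of the signs, so nothing need be assumed about the state of the sample.

Let $\eta_i=\sum_j|J^n_{ij}|$. The bound $n^k$ on the $k$-grain densities gives
\[
[\nu^3]\le C,\qquad[\nu\eta]\le Cn|\ln n|,\qquad[\nu\eta^2]\le Cn .
\]
The inequalities of Schwarz and H\"older then give, at all times,
\begin{equation}
[\nu\langle|H^f|\rangle]\le Cn,\qquad[\eta\langle|H^f|\rangle]\le Cn^{3/2},\qquad[\langle|H^f|^{3/2}\rangle]\le Cn^{3/2}.
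\end{equation}

For saturating rates the first two derivatives of $G_i$ with respect to $H$ are bounded. Using (11) and $\min(H^2,|H|)\le|H|^{3/2}$,
\begin{align}
G_i(s_i,H_i)={}&\sum_jG_i(s_i,J^n_{ij}s_j)+G_i'(s_i,0)H_i^f\notag\\
&+O\Big(\sum_{j\ne k}|J^n_{ij}J^n_{ik}|+\eta_i|H_i^f|+|H_i^f|^{3/2}\Big).
\end{align}
Insert this in (6) and average over the grains. In each error term the kernels are replaced by their common bounds, which lets the average over grains be taken at a fixed time. By (14), the last term of (15) contributes $O(\Lambda n^{3/2})$.

In the first term of (15), use (10) to pass to the isolated pair. The disturbing field is
\[
H_i-J_{ij}s_j=\sum_{k\ne j}J^n_{ik}s_k-J^f_{ij}s_j+H_i^f ,
\]
with a similar expression for grain $j$. After multiplying by $|J_{ij}^n|$, summing over $j$ and averaging, the three parts give $O(n^2\ln^2n)$, $O(n^2|\ln n|)$ and $O(n^{3/2})$. The error is thus $O(\Lambda^3n^{3/2})$. Next restore $J_{ij}$ in place of $J^n_{ij}$ inside $G_i$. This changes $G_i$ by $O(J_{ij}^f)$, and the pair distributions in the two experiments differ by $O(J_{ij})$. It therefore changes $\Delta M$ by at most $C[\sum_j|J_{ij}J^f_{ij}|]=O(n^2|\ln n|)$. What remains of the first term is the left side of (8).

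The second term of (15) is of order $n$, but it will be shown to be almost the same in the two experiments. Run a non-interacting copy $\sigma_i$ of the sample from the same initial signs, using the standard coupling [15]. When $s_i=\sigma_i$ the two flip together as often as their rates allow, and otherwise they flip independently. They separate at a rate of at most $Cw_i|H_i|$, and rejoin at a rate of at least $cw_i$. The probability that they differ is therefore $p_i\le C\int k_i\langle|H_i|\rangle\,dt'$, and
\[
[\nu p]\le C\Lambda n|\ln n| .
\]
At time $t'$ the second term enters $M$ through $\sum_{i\ne j}Y_i(s_i)J^f_{ij}s_j$, where $Y_i(s)=\mu_i(\mathbf e_i\cdot\hat{\mathbf h})\kappa_iG_i'(s,0)$ and $|Y_i|\le Ck^*$. Replace $s$ by $\sigma$ in one factor at a time. By (13), the average changes by at most $Ck^*n[\nu]^{1/2}[\nu p]^{1/2}$, which integrates to $O(\Lambda^{3/2}n^{3/2}|\ln n|^{1/2})$. At $t=0$ the $\sigma_i$ are independent random signs, whatever the earlier history. The expression containing $\sigma$ consequently cancels from $\Delta M$, and (4) is proved.

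\bigskip

The sign of $B$ can now be found. Let the sample be cooled monotonically from above $T_w$, and in one of the experiments let it be held at $T_w$ for a time $t_w$. For $J>0$, $\theta$ increases during cooling, and by (7) the lag $\delta=\theta-\psi$ is positive on arrival at $T_w$. Solving (7) through the halt and the remaining cooling,
\begin{equation}
\Delta\psi(0)=\delta\,\big\{1-e^{-(\Gamma_1+\Gamma_2)_{T_w}t_w}\big\}\exp\Big(-\int_{\rm after\ halt}^{0}(\Gamma_1+\Gamma_2)\,dt\Big).
\end{equation}
This is odd in $J$ and has the sign of $J$.

A small constant field $h>0$ is applied at $t=0$, after which the temperature may vary in any way. To first order in $h$, equation (7) is unchanged and
\[
\dot m_1=\Gamma_1\{\theta m_2-m_1+\beta b_1(1-\theta\psi)\},
\]
with the same equation for $1\leftrightarrow2$. Let $P(t,t')$ be the $2\times2$ propagator of these equations with $b_1=b_2=0$. For $J>0$ its entries are non-negative, its row sums are at most 1, and $P_{11}>0$. The entry $P_{11}$ is even in $J$, and $P_{12}$ is odd. Then
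\begin{equation}
\Delta m_1(t)=-\int_0^t\beta\,\theta\,\Delta\psi(t')\,\{P_{11}\Gamma_1b_1+P_{12}\Gamma_2b_2\}\,dt'.
\end{equation}

The second term can have either sign for a particular pair, so the angular average must be done with care. By isotropy, $(\mathbf e_1\cdot\hat{\mathbf h})(\mathbf e_k\cdot\hat{\mathbf h})$ may be replaced by $\mathbf e_1\cdot\mathbf e_k/3$. Change variables from $r$ to $|J|$, and put $J_0=\mu_1\mu_2/d_{12}^3$. Equation (2) becomes
\begin{align}
B=-\frac{4\pi h}{9}&\iint dV_1dV_2\,N(V_1)N(V_2)\,\mu_1^2\mu_2\int_0^\infty\frac{dJ}{J^2}\int_0^tdt'\,\beta\,\theta\,\Delta\psi\notag\\
&\times\big\{\mu_1A_0(J/J_0)P_{11}\Gamma_1+\mu_2A_1(J/J_0)P_{12}\Gamma_2\big\}.
\end{align}
Here $A_0(x)$ and $A_1(x)$ are the angular averages of $|A_{12}|$ and $(\mathbf e_1\cdot\mathbf e_2)A_{12}$, each taken to be zero when $|A_{12}|\le x$.

To evaluate them let $X=\mathbf e_1\cdot\hat{\mathbf r}$ and $\mathbf q=3X\hat{\mathbf r}-\mathbf e_1$, so that $q^2=1+3X^2$ and $\mathbf e_1\cdot\mathbf q=3X^2-1$. For fixed $\mathbf q$, the factor $A_{12}=\mathbf q\cdot\mathbf e_2$ is uniform on $(-q,q)$, and the mean of $\mathbf e_2$ at given $A_{12}$ is $A_{12}\mathbf q/q^2$. Hence
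\[
A_0(x)=\frac12\int_0^1q\Big(1-\frac{x^2}{q^2}\Big)_+dX,\qquad
A_1(x)=\frac13\int_0^1(3X^2-1)\Big(1-\frac{x^3}{q^3}\Big)_+dX .
\]
The factor $3X^2-1$ increases with $X$ and has zero mean, and the factor multiplying it is non-decreasing. Therefore $A_1\ge0$, while $A_0(x)>0$ for $x<2$. It follows that
\begin{equation}
B(t)<0\qquad\text{for all }t>0,
\end{equation}
for every size distribution, every such cooling schedule and every later temperature history.

The full $B$ is a smooth odd function of $h$, because $\Delta m_1$ and its field derivatives are $O(J^2)$. For a given schedule and time, (19) therefore holds in all sufficiently small fields. By (4), the dip in a macroscopic sample is then present at all sufficiently small concentrations, and is asymptotically proportional to $n$. A history at constant temperature for $t>0$ is allowed, so the same is true of ageing in the zero-field-cooled magnetization.

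\bigskip

In practice the barriers are high, and (18) can be evaluated. Let the sample be cooled at a rate $\alpha$ from equilibrium at $T_+>T_w$ to $T_-<T_w$, and then heated at a rate $\alpha'$. The volume $V_w$ that blocks at $T_w$ is defined by
\[
L=\frac{KV_w}{T_w},\qquad\tau=\frac{T_w}{L\alpha},\qquad2\omega\tau=e^L .
\]
Typically $L$ is 20 to 30. Write $T=T_w(1+\xi/L)$, and define
\[
a=\frac{t_w}{\tau},\qquad z=\frac{\alpha}{\alpha'}\,e^{\xi},
\]
where $z$ refers to the temperature reached on heating. The limit $L\to\infty$ will be taken at fixed $a$, $z$, $\alpha/\alpha'$, $T_w$, $T_\pm$ and $V_w$, with $V_-<V_w<V_+$. Constants may now depend on these quantities.

Let grain 1 be the smaller of the pair, and put $x=J/T_w$ and $y=\Gamma_1(T_w)\tau$. At fixed $y$, one has $V_1\to V_w$ and $\Gamma_1\tau\to ye^\xi$, and the volume element is $|dV_1|=(V_w/L)\,dy/y$. A partner of fixed volume $V_2>V_w$ has an exponentially small rate near and below $T_w$, so it is blocked and contributes no moment. Since $L\,d\theta/d\xi\to-x\cosh^{-2}x$, the lag satisfies
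\[
L\delta\to\frac{x}{\cosh^2x}\int_0^\infty e^{-y(e^\xi-1)}d\xi=\frac{x}{\cosh^2x}\,e^yE_1(y),
\]
where $E_1$ is the exponential integral. The other two factors in (16) tend to $1-e^{-ay}$ and $e^{-y}$. On heating, $U=\int_0^t\Gamma_1dt'\to yz$, and $\int_0^t\Delta\psi\,P_{11}\Gamma_1dt'$ reduces to $\Delta\psi(0)\,Ue^{-U}$. Thus
\begin{equation}
L\,\Delta m_1\to-\frac{b_1}{T_w}\,\frac{x\tanh x}{\cosh^2x}\;E_1(y)\,(1-e^{-ay})\;yz\,e^{-yz}.
\end{equation}

The limit may be taken under the integrals. During cooling, $(\Gamma_1+\Gamma_2)\tau\ge cye^{c\xi}$ for $\xi\ge-1$, and $|d\theta/d\xi|\le C|J|/L$. These bounds give $L|\delta|\le C|J|\ln(2+1/y)$, and the last factor of (16) is at most $e^{-cy}$. In (17), $\Delta\psi$ decays at the rate $\Gamma_1+\Gamma_2$, so $|\Delta m|\le Ch|J\Delta\psi(0)|$ for either grain. Altogether,
\begin{equation}
L|\Delta m|\le ChJ^2\min(1,y)\ln(2+1/y)\,e^{-cy},
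\end{equation}
which is integrable against $d^3r\,dy/y$.

Using $\int_0^\infty E_1(y)e^{-zy}dy=z^{-1}\ln(1+z)$, the integral of the $y$-dependent factors in (20) against $dy/y$ is
\begin{equation}
F(z,a)=\ln(1+z)-\frac{z}{z+a}\ln(1+z+a).
\end{equation}
To leading order in $n$, $h$ and $1/L$, with the limits taken in that order, the dip is
\begin{equation}
\Delta M=-\frac{4\pi}{9}\,\frac{nh\,\mu_w^3\,V_wN(V_w)}{T_w^2L^2}\;F(z,a)\int_{V_w}^{V_+}dV_2\,N(V_2)\,\mu_2\,I(J_0/T_w).
\end{equation}
Here $\mu_w=M_sV_w$, the contact coupling $J_0$ is evaluated at $V_1=V_w$, and
\[
I(\lambda)=\int_0^\infty A_0(x/\lambda)\,\frac{\tanh x}{x\cosh^2x}\,dx .
\]

Equation (23) has no adjustable parameter. Its shape is smooth, and depends neither on the size distribution nor on the strength of the coupling. $F$ is proportional to $z$ on the low-temperature side, and falls as $a\ln z/z$ on the high-temperature side. For a long halt its maximum is $\ln a-\ln\ln a-1+o(1)$, reached at $z\simeq a/\ln a$. For equal cooling and heating rates the bottom of the dip then lies somewhat above $T_w$. The area is $\int F\,d\xi=\int_0^a\ln(1+a')\,da'/a'$, which grows as $\frac12\ln^2a$.

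The function $I$ increases with $\lambda$, because $A_0$ decreases. It behaves as $2\lambda/3$ for weak coupling, and tends to
\[
I(\infty)=\frac{7\zeta(3)}{\pi^2}A_0(0),\qquad A_0(0)=\frac12+\frac{\ln(2+\sqrt3)}{4\sqrt3}\approx0.690 .
\]
The integral needed for this limit is evaluated below. When touching grains are strongly coupled, (23) therefore becomes
\[
\frac{\Delta M}{h}\approx-0.82\,\frac{\mu_w^3\,V_wN(V_w)}{T_w^2L^2}\,\mathcal M\,F(z,a),\qquad \mathcal M=n\int_{V_w}^{V_+}N\mu\,dV ,
\]
where $\mathcal M$ is the saturation magnetization of the blocked grains. For a log-normal distribution with median $V_m$ and width $\sigma$, cut off far in its tails,
\[
\mathcal M\approx\tfrac12nM_sV_me^{\sigma^2/2}\,\mathrm{erfc}\,\frac{\ln(V_w/V_m)-\sigma^2}{\sqrt2\,\sigma}.
\]

\bigskip

It remains to ask whether strong interactions remove the dip. This can be answered when dilute mobile grains, with Arrhenius rates, lie in a matrix of permanently blocked grains. The matrix is modelled by an independent Poisson process of randomly directed point dipoles, with any saturation magnetization $\mathcal M$. Its field along a given axis has the characteristic function
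\[
\exp\Big(-\frac{4\pi}{3}A_0(0)\,\mathcal M\,|k|\int_0^\infty\frac{1-\cos v}{v^2}\,dv\Big).
\]
This is the known Lorentzian distribution [16], with half-width $h_d=\frac{2\pi^2}{3}A_0(0)\mathcal M$.

The other mobile grains multiply the rates of grain $i$ by a factor between $e^{-\epsilon_i}$ and $e^{\epsilon_i}$, where $\epsilon_i=\sum_j|J_{ij}|/T_-$. Repeat the subtraction leading to (6) from the initial time, now including the matrix field in the reference rates. It shows that $m_i$ changes by at most $2\min(1,e^{\epsilon_i}-1)$. The average of this is $O(n\ln R)$, uniformly in $\mathcal M$ and in time. As $n\ln R\to0$, each grain is therefore described by the pair equations with $w_2=0$, and $J$ is its energy in the matrix field.

Equation (20) applies as before. For $|J|\le2T_+\ln L$ the bound (21) holds with $J^2$ replaced by 1. Larger fields contribute only $O(L^{-4})$, because $|\delta|\le2e^{-2|J|/T_+}$. To leading order in $h$ and $1/L$, then,
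\begin{equation}
\Delta M=-\frac{h\mu_w^2V_wN(V_w)}{3T_wL^2}\,F(z,a)\,\Phi(\gamma),\qquad\gamma=\frac{\mu_wh_d}{T_w},
\end{equation}
where $\Phi$ is the average of $x\tanh x\cosh^{-2}x$ over a Lorentzian of half-width $\gamma$. Write $\tanh x\cosh^{-2}x=-\frac12(\tanh x)''$, integrate twice by parts, and close the contour around the poles of $\tanh x$ in the lower half-plane:
\begin{align}
\Phi(\gamma)&=\frac\gamma\pi\int_{-\infty}^\infty\frac{\tanh x\,dx}{(x-i\gamma)\cosh^2x}=-\frac\gamma\pi\int_{-\infty}^\infty\frac{\tanh x\,dx}{(x-i\gamma)^3}\notag\\
&=\frac{2\gamma}{\pi^3}\sum_{k=0}^\infty\Big(k+\frac12+\frac\gamma\pi\Big)^{-3}.
\end{align}
For small $\gamma$ this is $14\zeta(3)\gamma/\pi^3$. That gives $\int_0^\infty\tanh x\,dx/(x\cosh^2x)=7\zeta(3)/\pi^2$, the integral used above, and (24) then agrees with the strong-coupling form of (23). For large $\gamma$, $\Phi\simeq1/\pi\gamma$.

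The dip thus passes through a maximum and decreases at strong interaction, in the direction anticipated in [6]. However, the magnetization decreases at the same rate. In the limit considered, the grains with $V<V_w$ are in equilibrium and the rest are blocked. Each of the former contributes $(h\mu^2/3T_w)\cosh^{-2}x$, and the Lorentzian average of $\cosh^{-2}x$ is $2T_w/\pi\mu h_d$ for large $h_d$. Hence $M\simeq(2h/3\pi h_d)\int_{V_-}^{V_w}N\mu\,dV$, and
\begin{equation}
\lim_{\gamma\to\infty}\;\lim_{L\to\infty}L^2\,\frac{\Delta M}{M}=-\frac{V_w^2N(V_w)}{2\int_{V_-}^{V_w}VN(V)\,dV}\;F(z,a).
\end{equation}
The relative dip becomes independent of the strength of the interaction. The reason is that the grains which respond to the applied field are those whose local field happens to be small, and these are also the grains that carry the memory. A local field of a single magnitude leaves them out.

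\bigskip

These results have limits. The constants in (3) and (4) have not been optimized, so the range of concentrations over which the leading term is accurate has not been determined. The two-state rates (1) omit transverse fields, as do those of [6]. The order of limits in (26) keeps the dipolar field below the coercive force. Dense superspin glasses, such as the sample of [1] with which [6] was compared, are outside the theory, and no fit to them is claimed. A direct test would be a dilution series of well-dispersed grains, for which the dip per grain should be linear in concentration and have the shape (22).

\bigskip

In summary, the memory dip of a dilute dipolar assembly has been derived from the master equation without a mean field and without assuming abrupt blocking. Its leading term is due to isolated pairs, is always negative in small fields, and is known explicitly for high barriers. A dip in the zero-field-cooled magnetization is therefore not by itself evidence of collective behaviour.

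\bigskip

\begin{center}
\textbf{References}
\end{center}

1) M. Sasaki, P. E. J\"onsson, H. Takayama and H. Mamiya, Phys. Rev. B 71, 104405 (2005)

2) T. Jonsson et al., Phys. Rev. Lett. 75, 4138 (1995)

3) C. Djurberg et al., Phys. Rev. Lett. 79, 5154 (1997)

4) K. Jonason et al., Phys. Rev. Lett. 81, 3243 (1998)

5) E. H. S\'anchez et al., arXiv:2402.06583

6) D. Walton, arXiv:cond-mat/0608696

7) M. Bandyopadhyay and S. Dattagupta, arXiv:cond-mat/0606233

8) K.-C. Zhang and B.-G. Liu, arXiv:0906.1300

9) S. K. Mishra and V. Subrahmanyam, arXiv:1103.1667

10) B. Huke and M. L\"ucke, arXiv:cond-mat/0005204

11) P. E. J\"onsson and J. L. Garc\'{\i}a-Palacios, arXiv:cond-mat/0102472

12) C. M. S. Gannarelli et al., arXiv:1008.3065

13) G. Aquino, A. Allahverdyan and T. M. Nieuwenhuizen, arXiv:0710.2650

14) L. Onsager, J. Phys. Chem. 43, 189 (1939); for dipoles, R. B. Griffiths, Phys. Rev. 176, 655 (1968)

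15) T. M. Liggett, ``Interacting Particle Systems'', Springer, New York (1985)

16) P. W. Anderson, Phys. Rev. 82, 342 (1951); D. V. Berkov, Phys. Rev. B 53, 731 (1996)

\end{document}
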